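\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Kop}{\mathfrak{K}}
\newcommand{\Gop}{\mathfrak{G}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\dgw}{d_{\mathrm{GW},2}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Classical Multidimensional Scaling on Spheres via Hemispheres}
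\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and M\'emoli, and independently Kroshnin, Stepanov and Trevisan, analyzed
classical Multidimensional Scaling (cMDS) on a sphere with its geodesic distance
$d$: the cMDS operator is trace class, and the cMDS embedding induces the metric
$\sqrt{\pi d}$. Both analyses compute eigenvalues on spherical harmonics. We give
a short proof which computes no eigenvalue and uses no harmonic analysis. It
shows that cMDS sends each point to the signed indicator function of the
hemisphere around it, and it applies to every antipodally symmetric measure.

We also give a short proof of the Gromov--Wasserstein stability theorem of Lim
and M\'emoli, without its differentiability hypothesis and with the optimal
constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Data often come as a table of pairwise distances, whereas most tools for
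analyzing them require coordinates. Classical Multidimensional Scaling (cMDS)
\cite{torgerson,gower} is a standard way to pass from the former to the latter.
It rests on a criterion of Schoenberg \cite{schoenberg}: a finite metric space is
Euclidean exactly when the doubly centered matrix of $-\frac12d^2$ has no negative
eigenvalue. Given an arbitrary input, cMDS builds coordinates from the positive
part of that matrix.

Kassab \cite{kassab} and Adams, Blumstein and Kassab \cite{abk} extended the
procedure to metric measure spaces, found the spectrum for the circle, and asked
about higher dimensional spheres. In this setting the matrix becomes an integral
operator, whose eigenvalues need not be summable. Indeed, Ma and Stepanov
\cite{ms} showed that summability fails for $\mathbb{RP}^n$ with $n>1$ odd. The
question about spheres was answered by Lim and M\'emoli
\cite[Theorems 7 and 8]{lm} and, independently, by Kroshnin, Stepanov and
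Trevisan \cite[\S6.1]{kst}:

\begin{quote}
\emph{The cMDS operator of the unit sphere $\Sp^n$, with geodesic distance and
normalized volume, is trace class, and the cMDS embedding
$\Phi:\Sp^n\to\ell^2$ satisfies
$\|\Phi(u)-\Phi(v)\|^2=\pi\, d_{\Sp^n}(u,v)$ for all $u,v\in\Sp^n$.}
\end{quote}

Both papers diagonalize the operator by spherical harmonics and then study the
signs and sizes of the resulting eigenvalues.

\subsection*{Contributions}
We prove this theorem without diagonalizing the operator explicitly
(cf.\ Theorem~\ref{thm:sphere}). Let $F(u)$ be the function equal to $\frac\pi2$
on the hemisphere centered at $u$ and to $-\frac\pi2$ on the opposite hemisphere.
Measuring the overlap of two hemispheres gives
\[
-\tfrac12\,d_{\Sp^n}^2(u,v)
=-\tfrac{\pi^2}{8}+\langle F(u),F(v)\rangle
-\tfrac{2}{\pi^2}\langle F(u),F(v)\rangle^2 .
\]
Centering removes the constant. What remains is a difference of two Gram kernels,
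so the operator is trace class. The first Gram kernel is odd in each variable and
the second is even, so they act on orthogonal subspaces. Hence cMDS keeps the
first, discards the second, and returns $F$.

The only tools are the spectral theorem and the basic properties of
Hilbert--Schmidt and trace class operators. All dimensions, including the circle,
are treated at once. Moreover, traceability holds for every Borel probability
measure on the sphere, and the distance formula holds for every antipodally
symmetric one. Tori follow by taking products (cf.\ Corollary~\ref{cor:tori}).

The other principal result of \cite{lm} is the stability of cMDS with respect to
the Gromov--Wasserstein distance \cite[Theorem 10]{lm}. We give a short proof of
it as well (cf.\ Theorem~\ref{thm:stab}). The proof does not need the Lebesgue
differentiability hypothesis, and it lowers the constant from $8$ to the optimal
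value $2$.

The individual ingredients of both proofs are classical. Their sources, and the
ideas shared with \cite{lm,kst}, are indicated where they are used and in
\S\ref{sec:comparison}. No result of those two papers is assumed.

\subsection*{Organization}
In \S\ref{sec:cmds} we recall the definitions and prove a lemma on Gram kernels.

In \S\ref{sec:spheres} we prove the theorem on spheres and draw some
consequences.

In \S\ref{sec:stability}, which is independent of \S\ref{sec:spheres}, we prove
stability.

In \S\ref{sec:discussion} we compare the proofs with the earlier ones and pose two
questions. Appendix~\ref{sec:app} shows that the stability constant is optimal.

\section{cMDS on metric measure spaces}\label{sec:cmds}

All Hilbert spaces are real and separable. We use the following textbook facts
\cite[Chapter VI]{rs}. A compact self-adjoint operator has an orthonormal basis of
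eigenvectors. Square integrable kernels correspond isometrically to
Hilbert--Schmidt operators. If $A$ is Hilbert--Schmidt, then $AA^*$ is trace class
with trace $\sum_j\|Ah_j\|^2$, for any orthonormal basis $(h_j)$ of the domain of
$A$. Trace class operators form a two-sided ideal in the bounded operators.

\subsection{The cMDS operator and the cMDS embedding}
An \emph{mm-space} $\mX=(X,d_X,\mu_X)$ is a compact metric space together with a
Borel probability measure of full support. Thus two continuous functions on $X$
which agree almost everywhere agree everywhere.

For a probability measure $\nu$, the \emph{double centering} of a kernel
$k\in L^2(\nu\otimes\nu)$ is
\[
(C_\nu k)(x,x'):=k(x,x')-\int k(x,z)\,d\nu(z)-\int k(z,x')\,d\nu(z)
+\iint k\,d\nu\,d\nu .
\]
In other words, $C_\nu$ applies the orthogonal projection
$Pf:=f-\int f\,d\nu$ in each variable. So $C_\nu$ is itself an orthogonal
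projection, and if $k$ is the kernel of an operator $\mathfrak A$, then $C_\nu k$
is the kernel of $P\mathfrak AP$.

Consider an operator on $L^2(\mu_X)$ with a continuous symmetric kernel. A
\emph{positive eigensystem} $(\lambda_i,\phi_i)_i$ for it is obtained by choosing
an orthonormal basis in each eigenspace with positive eigenvalue. Each $\phi_i$ is
in the range of the operator, so it has a continuous representative, which we
always use.

\begin{definition}[\cite{kassab,abk,lm}]
The \emph{cMDS operator} $\Kop_\mX$ is the integral operator on $L^2(\mu_X)$ with
kernel $K_\mX:=C_{\mu_X}(-\frac12d_X^2)$. The \emph{cMDS embedding} associated
with a positive eigensystem of $\Kop_\mX$ is
\[
\Phi_\mX(x):=\big(\sqrt{\lambda_i}\,\phi_i(x)\big)_i ,
\]
padded with zeros if the eigensystem is finite.
\end{definition}

Two positive eigensystems differ by an orthogonal transformation of each
eigenspace. Hence $\|\Phi_\mX(x)-\Phi_\mX(x')\|$ does not depend on the choice.

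\subsection{Gram kernels}
The next lemma says that a configuration in Hilbert space can be read off from its
Gram kernel. This is the familiar duality between cMDS and principal component
analysis \cite{gower,ssm}, and it is a form of Mercer's theorem.

\begin{lemma}\label{lem:gram}
Let $\mX$ be an mm-space, let $F:X\to\mH$ be a continuous map into a Hilbert
space, and let $\Gop_F$ be the operator on $L^2(\mu_X)$ with kernel
$\langle F(x),F(x')\rangle$. Then:
\begin{enumerate}
\item $\Gop_F$ is positive semi-definite and trace class, with trace
$\int_X\|F\|^2\,d\mu_X$.
\item For any positive eigensystem $(\lambda_i,\phi_i)_i$ of $\Gop_F$, there are
orthonormal vectors $e_i\in\mH$ such that
$F(x)=\sum_i\sqrt{\lambda_i}\,\phi_i(x)\,e_i$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $A:\mH\to L^2(\mu_X)$ by $(Ah)(x):=\langle F(x),h\rangle$. Then
$\Gop_F=AA^*$, because
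\[
(AA^*f)(x)=\langle F(x),A^*f\rangle=\langle A(F(x)),f\rangle=(\Gop_Ff)(x).
\]
For an orthonormal basis $(h_j)$ of $\mH$, Parseval's identity gives
$\sum_j\|Ah_j\|^2=\int_X\|F\|^2\,d\mu_X<\infty$.

(2) The vectors $e_i:=\lambda_i^{-1/2}A^*\phi_i$ are orthonormal and satisfy
$Ae_i=\sqrt{\lambda_i}\,\phi_i$. By continuity,
$\langle F(x),e_i\rangle=\sqrt{\lambda_i}\,\phi_i(x)$ for every $x$. It remains to
see that $F(x)$ lies in the closed span of the $e_i$. If $h$ is orthogonal to all
the $e_i$, then $Ah$ is orthogonal to all the $\phi_i$, and also to
$\ker A^*=\ker\Gop_F$. So $Ah=0$ by the spectral theorem. By continuity, $h$ is
orthogonal to every $F(x)$.
\end{proof}

\section{Traceability and the cMDS metric on spheres}\label{sec:spheres}

Fix $n\geq1$. We write $d(u,v)=\arccos(u\cdot v)$ for the geodesic distance on the
unit sphere $\Sp^n\subset\R^{n+1}$, and $\sigma$ for the normalized volume
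measure. The result quoted in \S\ref{sec:intro} is the case $\mu=\sigma$ of the
following theorem.

\begin{theorem}\label{thm:sphere}
Let $\mu$ be a Borel probability measure on $\Sp^n$ with support $X$, and let
$\mX:=(X,d,\mu)$. Then:
\begin{enumerate}
\item $\Kop_\mX$ is trace class.
\item If $\mu$ is invariant under $u\mapsto-u$, then $\Phi_\mX$ maps $X$ into
$\ell^2$ and
\[
\|\Phi_\mX(u)-\Phi_\mX(v)\|^2=\pi\,d(u,v)\qquad\text{for all }u,v\in X.
\]
\end{enumerate}
\end{theorem}

We need one geometric fact, the simplest case of Crofton's formula. It underlies
random hyperplane rounding \cite{gw} and the usual proof that spheres have
negative type; see \cite{lyons,bdm}.

\begin{lemma}\label{lem:crofton}
For all $u,v\in\Sp^n$, we have
$\sigma\{w:\sgn(u\cdot w)\neq\sgn(v\cdot w)\}=d(u,v)/\pi$.
\end{lemma}

\begin{proof}
Project $w$ orthogonally to a two-dimensional subspace containing $u$ and $v$.
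This preserves both signs. The projection is almost surely nonzero, and by
rotation invariance its direction is uniform on the unit circle. On that circle
the signs differ on two arcs, each of length $d(u,v)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:sphere}}

\begin{proof}
For $u\in X$, define $F(u)\in L^2(\sigma)$ and $G(u)\in L^2(\sigma\otimes\sigma)$
by
\[
F(u)(w):=\tfrac\pi2\sgn(u\cdot w),\qquad
G(u)(w,w'):=\tfrac{\sqrt2}{\pi}\,F(u)(w)\,F(u)(w').
\]
By Lemma~\ref{lem:crofton},
\begin{equation}\label{eq:inner}
\langle F(u),F(v)\rangle=\tfrac\pi2\big(\tfrac\pi2-d(u,v)\big),
\quad\text{and hence}\quad
\langle G(u),G(v)\rangle=\tfrac12\big(\tfrac\pi2-d(u,v)\big)^2 .
\end{equation}
These kernels are continuous, so $F$ and $G$ are continuous. Their difference is
$\frac{\pi^2}{8}-\frac12d^2(u,v)$. Since centering removes constants,
\begin{equation}\label{eq:split}
\Kop_\mX=P\Gop_FP-P\Gop_GP .
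\end{equation}
Both terms are trace class by Lemma~\ref{lem:gram}(1). This proves (1).

Now let $\mu$ be invariant under $u\mapsto-u$, so that $L^2(\mu)$ is the
orthogonal sum of the odd and the even functions. Since $F(-u)=-F(u)$, the
operator $\Gop_F$ vanishes on even functions and takes values in odd functions.
Since $G(-u)=G(u)$, the operator $\Gop_G$ vanishes on odd functions and takes
values in even functions. Also, $P$ fixes each odd function and maps even
functions to even functions. Thus $\Kop_\mX$ preserves both subspaces, and
\eqref{eq:split} becomes
\begin{equation}\label{eq:blocks}
\Kop_\mX=\Gop_F\ \text{ on odd functions},\qquad
\Kop_\mX=-P\Gop_GP\ \text{ on even functions}.
\end{equation}
The second block is negative semi-definite. So $\Kop_\mX$ and $\Gop_F$ have the
same positive eigensystems. By Lemma~\ref{lem:gram}(2), $\Phi_\mX(u)$ is then the
sequence of coefficients in an expansion of $F(u)$ in a fixed orthonormal family.
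Therefore $\Phi_\mX(u)\in\ell^2$ and, by \eqref{eq:inner},
\[
\|\Phi_\mX(u)-\Phi_\mX(v)\|^2=\|F(u)-F(v)\|^2=\pi\,d(u,v).\qedhere
\]
\end{proof}

\subsection{Consequences}

\begin{remark}[the positive and negative traces]
The proof also yields the sums of eigenvalues found in \cite[\S5.1]{lm}. Let $\mu$
be antipodally symmetric, so that $\iint d(u,v)\,d\mu(u)\,d\mu(v)=\frac\pi2$. By
\eqref{eq:inner}, \eqref{eq:blocks} and Lemma~\ref{lem:gram}(1), the positive
eigenvalues of $\Kop_\mX$ sum to $\Tr\Gop_F=\frac{\pi^2}{4}$. The absolute values
of the negative eigenvalues sum to
\[
\Tr(P\Gop_GP)=\Tr\Gop_G-\langle\Gop_G1,1\rangle
=\frac{\pi^2}{4}-\frac12\iint d^2(u,v)\,d\mu(u)\,d\mu(v).
\]
\end{remark}

The case of tori follows by the product argument of \cite{lm,kst}.

\begin{corollary}[tori and products of spheres]\label{cor:tori}
Let $\mX=\Sp^{n_1}\times\dots\times\Sp^{n_N}$, with the metric
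$\big(\sum_jd^2(u_j,v_j)\big)^{1/2}$ and the product of the normalized volume
measures. Then $\Kop_\mX$ is trace class, and
$\|\Phi_\mX(u)-\Phi_\mX(v)\|^2=\pi\sum_jd(u_j,v_j)$ for all $u,v$.
\end{corollary}

\begin{proof}
By linearity of centering, $K_\mX(u,v)=\sum_jK_{\Sp^{n_j}}(u_j,v_j)$. Let $V_j$
be the space of mean zero functions which depend only on the $j$-th variable.
These spaces are mutually orthogonal. The $j$-th summand acts as
$\Kop_{\Sp^{n_j}}$ on $V_j$, and it vanishes on $V_j^\perp$ because
$K_{\Sp^{n_j}}(u_j,\cdot)\in V_j$. So $\Kop_\mX$ is the orthogonal sum of the
operators $\Kop_{\Sp^{n_j}}$ and a zero operator. Apply Theorem~\ref{thm:sphere}
to each factor.
\end{proof}

\begin{remark}[other antipodal spaces]
The proof of Theorem~\ref{thm:sphere} works with any $D>0$ in place of $\pi$. It
requires only a map $F$ with
$\langle F(x),F(x')\rangle=\frac D2\big(\frac D2-d_X(x,x')\big)$ and a measure
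preserving involution of $X$ which changes the sign of $F$. For example, take the
cube $\{\pm1\}^N$ with the Hamming distance $d_X$ and the uniform measure. Then
$D=N$ and $F(x)=\frac{\sqrt N}{2}x$ will do, so cMDS induces the metric
$\sqrt{N d_X}$.
\end{remark}

\section{Stability of cMDS}\label{sec:stability}

\subsection{The Gromov--Wasserstein distance and the stability theorem}
Given mm-spaces $\mX$ and $\mY$, let $\Gamma(\mu_X,\mu_Y)$ be the set of
\emph{couplings}, that is, Borel probability measures on $X\times Y$ with
marginals $\mu_X$ and $\mu_Y$. We regard kernels on $X$ or on $Y$ as kernels on
$X\times Y$ by means of the coordinate projections. The Gromov--Wasserstein
distance \cite{memoli} is
\[
\dgw(\mX,\mY):=\frac12\inf_{\mu\in\Gamma(\mu_X,\mu_Y)}
\|d_X-d_Y\|_{L^2(\mu\otimes\mu)} .
\]
For a Borel probability measure $\nu$ on a compact metric space, let
$\PSD(\nu)\subset L^2(\nu\otimes\nu)$ be the closed convex cone of symmetric
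kernels whose operators are positive semi-definite. Following \cite{lm}, the
coordinate-free output of cMDS is the point $K_\mX^+$ of $\PSD(\mu_X)$ nearest to
$K_\mX$.

\begin{theorem}\label{thm:stab}
For all mm-spaces $\mX$ and $\mY$,
\[
\inf_{\mu\in\Gamma(\mu_X,\mu_Y)}\|K_\mX^+-K_\mY^+\|_{L^2(\mu\otimes\mu)}
\leq 2\max\{\diam X,\diam Y\}\cdot\dgw(\mX,\mY).
\]
\end{theorem}

\begin{proposition}\label{prop:sharp}
The constant $2$ in Theorem~\ref{thm:stab} cannot be decreased.
\end{proposition}

The example which proves Proposition~\ref{prop:sharp} is in
Appendix~\ref{sec:app}.

\subsection{The proof of Theorem \ref{thm:stab}}
A \emph{splitting} of a symmetric kernel $A\in L^2(\nu\otimes\nu)$ is a
decomposition $A=A^+-A^-$ with $A^\pm\in\PSD(\nu)$ and
$\langle A^+,A^-\rangle=0$. One obtains a splitting by separating the positive and
negative terms of the spectral expansion of $A$. The next lemma is an instance of
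Moreau's decomposition \cite{moreau}. It shows in particular that the two uses of
the superscript $+$ agree.

\begin{lemma}\label{lem:moreau}
If $A=A^+-A^-$ and $B=B^+-B^-$ are splittings, then
\[
\|A-B\|^2\geq\|A^+-B^+\|^2+\|A^--B^-\|^2 .
\]
In particular, $A^+$ is the unique point of $\PSD(\nu)$ nearest to $A$.
\end{lemma}

\begin{proof}
The left side minus the right side equals
$2\langle A^+,B^-\rangle+2\langle A^-,B^+\rangle$. This is nonnegative, since
every kernel in $\PSD(\nu)$ is an $L^2$-convergent sum of kernels $f\otimes f$,
and $\langle f\otimes f,g\otimes g\rangle=\langle f,g\rangle^2$. For
$B\in\PSD(\nu)$, take $B^-=0$ to get
$\|A-B\|^2\geq\|A^+-B\|^2+\|A-A^+\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Fix any coupling $\mu$. Passing from $X$ to $X\times Y$ preserves inner products
of kernels, and it takes sums of kernels $f\otimes f$ to sums of the same form.
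Hence the splitting $K_\mX=K_\mX^+-K_\mX^-$ is still a splitting with respect to
$\mu$. Since $\mu$ has marginal $\mu_X$, we also have
$K_\mX=C_\mu(-\frac12d_X^2)$. The same holds for $\mY$. Now apply
Lemma~\ref{lem:moreau} and the fact that $C_\mu$ is an orthogonal projection. With
all norms in $L^2(\mu\otimes\mu)$,
\[
\|K_\mX^+-K_\mY^+\|\leq\|K_\mX-K_\mY\|\leq\tfrac12\|d_X^2-d_Y^2\|
\leq\max\{\diam X,\diam Y\}\,\|d_X-d_Y\| .
\]
Take the infimum over $\mu$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to the earlier proofs}\label{sec:comparison}

\begin{itemize}
\item \textbf{Spheres in \cite{lm}.} Lim and M\'emoli express the eigenvalues by
the Funk--Hecke theorem. They determine the signs from the Taylor series of
$\arccos$ and Rodrigues' formula, and prove summability from the Poisson identity
and an integral estimate. They then compare with the harmonic expansion of $d$,
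using the addition theorem. The circle is handled separately by Fourier series.
Antipodal symmetry already appears in their comparison, through the identity
$\arccos(-t)=\pi-\arccos t$ inside the eigenvalue integrals. Here it is applied to
the operator itself, and both the signs and the summability come from
\eqref{eq:inner}.

\item \textbf{Spheres in \cite{kst}.} This is the closest earlier argument.
Kroshnin, Stepanov and Trevisan compute the eigenvalues for both $d$ and
$\sqrt d$, and find the asymptotics of the positive ones. They identify the
positive part of the cMDS operator with a multiple of the cMDS operator of
$(\Sp^n,\sqrt d)$, and finish with Mercer's theorem. For $\mu=\sigma$, that
identification is also the content of \eqref{eq:blocks}. Our contribution is to
obtain it from the parities of $F$ and of its tensor square, the latter being the
usual device for proving Schur's product theorem. This removes all the eigenvalue
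computations, and with them the need for $\mu$ to be rotation invariant.

\item \textbf{What the computations give in addition.} The earlier proofs provide
information on individual eigenvalues, such as closed forms and decay rates. That
information is not needed for Theorem~\ref{thm:sphere}, and our argument does not
supply it.

\item \textbf{Stability.} The plan of lifting both kernels to a coupling and using
the nonexpansiveness of $K\mapsto K^+$ is that of \cite{lm}. There, the
compatibility of $K\mapsto K^+$ with lifting is proved by approximating with
absolutely continuous couplings, applying Lebesgue differentiation, and averaging
over fibers. These steps disappear here because a splitting lifts to a splitting.
Treating centering as an orthogonal projection on the coupled space is an idea of
\cite[Lemma 5.1]{kst}, and it accounts for the better constant.
\end{itemize}

\subsection{Some open questions}

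\begin{itemize}
\item The symmetry hypothesis in Theorem~\ref{thm:sphere}(2) cannot simply be
dropped. If $\mu$ is supported on two points at distance $\theta\in(0,\pi)$, then
cMDS returns the distance $\theta$ rather than $\sqrt{\pi\theta}$. If $\mu$ has a
smooth positive density, is the cMDS metric still bi-Lipschitz equivalent to
$\sqrt d$?

\item By Lemma~\ref{lem:gram}, $\Kop_\mX$ is trace class whenever $d_X^2$ is a
difference of two continuous Gram kernels. By \cite{ms}, some closed Riemannian
manifolds therefore admit no such decomposition. Which ones do?
\end{itemize}

\appendix

\section{A relegated proof}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $0\leq t<\frac12$, let $\mX_t$ be the set $\{1,2,3,4\}$ with the uniform
measure and with
\[
d_t(i,j):=\sqrt{1+tE_{ij}}\quad(i\neq j),\qquad
E:=\begin{pmatrix}0&1&-1&0\\1&0&0&-1\\-1&0&0&1\\0&-1&1&0\end{pmatrix}.
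\]
The ratio of any two nonzero distances is less than $2$, so $d_t$ is a metric.
The rows of $E$ sum to zero, and its eigenvalues on mean zero vectors are
$2,0,-2$. Hence $\Kop_{\mX_t}=\frac18(P-tE)$, and its nonzero eigenvalues are
\[
\lambda_1=\tfrac18+\tfrac t4,\qquad\lambda_2=\tfrac18,\qquad
\lambda_3=\tfrac18-\tfrac t4 .
\]
They are positive, so $K_{\mX_t}^+=K_{\mX_t}$.

Write $K_{\mX_0}=\frac18\sum_{i=1}^3\phi_i\otimes\phi_i$ and
$K_{\mX_t}=\sum_{j=1}^3\lambda_j\,\psi_j\otimes\psi_j$, with $(\phi_i)$ and
$(\psi_j)$ orthonormal. For any coupling $\mu$, each of these two families remains
orthonormal in $L^2(\mu)$. By Bessel's inequality,
\[
\langle K_{\mX_0},K_{\mX_t}\rangle_{L^2(\mu\otimes\mu)}
=\tfrac18\sum_j\lambda_j\sum_i\langle\phi_i,\psi_j\rangle_{L^2(\mu)}^2
\leq\tfrac18\sum_j\lambda_j .
\]
Therefore
\[
\|K_{\mX_0}^+-K_{\mX_t}^+\|_{L^2(\mu\otimes\mu)}^2
\geq\sum_j\big(\lambda_j-\tfrac18\big)^2=\frac{t^2}{8},
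\]
so the left side in Theorem~\ref{thm:stab} is at least $\frac{t}{2\sqrt2}$.

On the other hand, $|d_t-d_0|$ equals $\frac t2+O(t^2)$ on eight of the sixteen
ordered pairs and vanishes on the others. The diagonal coupling thus gives
$\dgw(\mX_0,\mX_t)\leq\frac{t}{4\sqrt2}+O(t^2)$. The larger of the two diameters
is $\sqrt{1+t}$. Letting $t\to0^+$ shows that any valid constant is at least $2$.
\end{proof}

\end{document}
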